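\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sD}{\mathcal D}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sB}{\mathcal B}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\mm}{\boldsymbol m}
\newcommand{\ez}{\boldsymbol e_z}
\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

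\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}


\begin{document}
\title[Global solutions in stochastic compressible FSI]{Global weak martingale solutions for a compressible viscous fluid interacting with an undamped elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional isentropic viscous gas lying between a rigid bottom and a moving elastic plate, with no-slip coupling and with multiplicative noise acting on both the gas and the plate. For $\gamma>3/2$ and a viscoelastic plate, Kuan and Tawri obtained weak martingale solutions up to a positive stopping time. We prove that, for every $\gamma>3/2$, martingale solutions exist for all time, with or without viscoelasticity, and satisfy an energy inequality. The full coupled weak formulation holds until the plate first touches the bottom. Afterwards it holds away from the contact set. The result is new even without noise: for an undamped plate, existence was known for $\gamma>12/7$ until contact and for $\gamma>3$ beyond it. The proof rests on a Lagrangian splitting scheme in which the fluid is transported by a Lipschitz truncation of its velocity. The scheme keeps the no-slip condition exactly, uses no artificial pressure or density diffusion, and requires a single limit passage.
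\end{abstract}
\maketitle

\section{Introduction}

This article concerns the stochastic fluid-structure interaction (FSI) problem introduced by Kuan and Tawri \cite{KT}. A compressible viscous fluid with pressure $\rho^\gamma$ fills a periodic channel whose lid is an elastic plate. The fluid adheres to the plate and loads it, and both are driven by noise that depends on the solution. The main theorem of \cite{KT} gives a weak martingale solution when $\gamma>3/2$ and the plate has viscoelastic damping. That solution is stopped as soon as the plate comes within a prescribed distance of the bottom, or a Sobolev norm of its displacement reaches a prescribed level.

Our main result removes both the damping and the stopping time. {\bf For every $\gamma>3/2$ we construct a martingale solution on $[0,\infty)$, also when the plate is purely elastic.} The solution satisfies the It\^o form of the energy inequality, and the noise coefficients need only be continuous with linear growth. We do not exclude contact between the plate and the bottom. If contact occurs, the momentum balance is imposed off the contact set, while mass conservation and the energy inequality hold without restriction. Three difficulties have to be addressed.

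The first is the construction of approximate solutions on a random moving domain. In each time step we find the fluid and plate velocities by minimizing a quadratic functional on the current domain, and we then move the fluid particles along straight lines. The minimizer is only in $H^1$ and cannot serve as a transport velocity. We use instead a Lipschitz truncation with the same boundary values. The energy error caused by this replacement is absorbed by the dissipation as long as the pressure is bounded, so we discard the density above a level $n$. Discarding dense fluid releases much energy, and hence little mass is lost. The noise enters through random signs. For each $n$ the probability space is then finite, and no measurable selection is needed.

The second is the pressure near the plate. For an undamped plate, the restriction $\gamma>12/7$ in the deterministic theory comes from the proof that the approximate pressures do not concentrate at the interface. We show that {\bf no boundary estimate for the pressure is needed}. We pass to the limit only with fluid test functions that equal $\psi(t,y)\ez$ near the plate, and these are divergence free there. Every flux in the limiting equation is integrable, so a truncation argument then recovers all Lipschitz test pairs.

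The third is the interplay between compactness and adaptedness. The compactness argument for the density produces only countably many stochastic terms, and we include them in the Skorohod representation. After that the argument is carried out for each outcome separately. In particular, adapted test functions for the limit never have to be approximated by test functions adapted to the approximate filtrations.

Section \ref{sec:model} describes the model and earlier work, and Section \ref{sec:main} states the result. The scheme is built in Section \ref{sec:scheme} and the limit is taken in Section \ref{sec:limit}. The appendices contain three auxiliary lemmas.

\section{The coupled stochastic FSI model}\label{sec:model}

Let $\Gamma=\R^2/\mathbb Z^2$ and $D=\Gamma\times\R$, with points $x=(y,z)$. The plate has vertical displacement $\eta$, velocity $v=\partial_t\eta$ and height $h=1+\eta\ge0$. The fluid occupies
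\[
\sO_{h(t)}=\{(y,z)\in D:\ 0<z<h(t,y)\}.
\]
Functions defined on a fluid domain, including $\bu$, $\nabla\bu$ and $\dv\bu$, are extended by zero to $D$. We write $(\nabla\bu)_{il}=\partial_lu_i$, and $\langle\cdot,\cdot\rangle$ denotes the integral pairing on $D$ or $\Gamma$.

\medskip
\noindent\textbf{Description of the fluid and the structure.} The density $\rho$ and the velocity $\bu$ solve
\[
\partial_t\rho+\dv(\rho\bu)=0,\qquad
d(\rho\bu)+\dv\big(\rho\bu\otimes\bu+\rho^\gamma I-\bS(\nabla\bu)\big)dt=\sum_kf_k(\rho,\rho\bu,x)\,dW_k
\]
in $\sO_{h(t)}$, with $\bu=0$ on $\{z=0\}$. As in the weak formulation of \cite{KT}, the viscous stress is written as
\[
\bS(\nabla\bu)=\mu\nabla\bu+\lambda(\dv\bu)I,\qquad\mu>0,\quad\lambda\ge0 .
\]
The plate equation is
\[
dv+(\Delta^2\eta-\beta\Delta\eta-\alpha\Delta v)\,dt=F_{\rm fl}\,dt+\sum_kg_k(\eta,v,y)\,dW_k\quad\text{on }\Gamma .
\]
Here $\beta\ge0$ is a tension coefficient and $\alpha\ge0$ is the viscoelasticity. The value $\alpha=0$ is allowed.

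\medskip
\noindent\textbf{Description of the coupling.} On the graph $\{z=h\}$ we require
\[
\bu=v\ez,\qquad F_{\rm fl}=\ez\cdot\big(\rho^\gamma I-\bS(\nabla\bu)\big)(-\nabla\eta,1)^T .
\]

\medskip
\noindent\textbf{Description of the stochastic forcing.} The $W_k$, $k\ge1$, are independent real Brownian motions. The functions $f_k:[0,\infty)\times\R^3\times D\to\R^3$ and $g_k:\R\times\R\times\Gamma\to\R$ are continuous, and
\begin{equation}\label{noise}
|f_k(\rho,\mm,x)|\le c_k(\rho+|\mm|),\qquad|g_k(\eta,v,y)|\le c_k(1+|\eta|+|v|),\qquad\sum_kc_k^2<\infty .
\end{equation}
The two independent noises of \cite{KT} correspond to $f_k=0$ for even $k$ and $g_k=0$ for odd $k$.

We set $\sA(h,\psi)=\langle\Delta h,\Delta\psi\rangle+\beta\langle\nabla h,\nabla\psi\rangle$ and define the energy and the dissipation by
\begin{align*}
\sE(\rho,\bu,h,v)&=\int_D\Big(\frac12\rho|\bu|^2+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\|v\|_{L^2}^2+\frac12\sA(h,h),\\
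\sD(\bu,v)&=\int_{\sO_h}\bS(\nabla\bu):\nabla\bu+\alpha\|\nabla v\|_{L^2}^2 .
\end{align*}
The last term is absent if $\alpha=0$. In $\sH=L^2(D)^3\times L^2(\Gamma)$ we put
\[
F_k(\rho,\bu,h,v)=\big(\rho^{-1/2}f_k(\rho,\rho\bu,\cdot),\ g_k(h-1,v,\cdot)\big),
\]
where the first component is zero on $\{\rho=0\}$.

\subsection{Literature review}

On fixed domains, the theory of weak solutions is due to Lions \cite{Lions} and, for $\gamma>3/2$, to Feireisl, Novotn\'y and Petzeltov\'a \cite{F,FNP}. Martingale solutions were constructed in \cite{BH,Smith}; see also \cite{BFH}. Two recent preprints lower the exponent in the deterministic problem, to $\gamma>4/3$ on the torus \cite{HPZ} and to $\gamma>9/8$ on $\R^3$ \cite{LZ}. They involve neither noise nor a moving boundary.

For a compressible fluid and an undamped shell, Breit and Schwarzacher \cite{BS} proved existence until self-contact when $\gamma>12/7$. Related results are in \cite{TW} for thermoelastic plates and in \cite{LMN} for slip coupling, where the thresholds are $12/7$ without damping and $3/2$ with damping. Solutions that continue past contact, with test functions vanishing in the contact region, were obtained by Casanova, Grandmont and Hillairet \cite{CGH} for a two-dimensional incompressible fluid. A compressible fluid with a viscoelastic bulk solid is treated in \cite{KMT}, with a possible pressure defect. The closest deterministic work is by Trifunovi\'c \cite{Tr}, who constructs global solutions with contact in the present geometry when $\gamma>3$.

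For stochastic moving boundary problems with an incompressible fluid we refer to \cite{TC,BMM}. In two dimensions, strong transport noise prevents contact up to a given time with high probability \cite{BM}, and global strong solutions exist when the interface is held fixed \cite{BHR}. For a compressible fluid we know of \cite{KT} and of the work of Chen and Gao \cite{CG} on transport noise with Navier slip. Both give solutions up to a positive stopping time for $\gamma>3/2$.

Several ingredients of our proof are borrowed. Variational time steps combined with Lagrangian transport appear in \cite{GW,BKS,BrKS}. Lipschitz truncation is taken from \cite{AF}, and an artificial obstacle just above the bottom is used in \cite{Tr}. Test functions equal to $\psi\ez$ near the plate go back to \cite{CDEG} and also occur in \cite{KT}. The compactness of the density follows the method of \cite{Lions,F,FNP}, with the oscillation defect written as a variance as in \cite{LZ}. Stochastic integrals are identified through their quadratic variations as in \cite{O}.

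\section{Global martingale solutions and the main result}\label{sec:main}

The initial data are deterministic and satisfy
\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^2(\Gamma),\quad h_0:=1+\eta_0\ge0,\quad v_0\in L^2(\Gamma),\quad0\le\rho_0\in L^\gamma(\sO_{h_0}),\\
\bp_0=0\ \text{ on }\{\rho_0=0\},\qquad|\bp_0|^2/\rho_0\in L^1(\sO_{h_0}).
\end{gathered}
\end{equation}
Quotients by $\rho_0$ are zero on $\{\rho_0=0\}$. Let $\sE_0=\sE(\rho_0,\bp_0/\rho_0,h_0,v_0)$. For a continuous height $h$ we write
\[
Q=\{(t,x):t>0,\ x\in\sO_{h(t)}\},\qquad Q_T=Q\cap\{t<T\}.
\]

A \emph{test pair} consists of locally Lipschitz functions $\bq:[0,\infty)\times D\to\R^3$ and $\psi:[0,\infty)\times\Gamma\to\R$ with $\psi\in C([0,\infty);H^2(\Gamma))$. It is \emph{admissible on $[0,T]$} if
\begin{itemize}
\item[(a)] $\bq(t,y,0)=0$ and $\bq(t,y,h(t,y))=\psi(t,y)\ez$ on $[0,T]\times\Gamma$;
\item[(b)] $\psi(t,y)=0$ and $\bq(t,y,\cdot)=0$ for $(t,y)$ in a neighborhood of $\{h=0\}$ in $[0,T]\times\Gamma$.
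\end{itemize}
Condition (b) is void before the first contact.

\begin{definition}[Global finite energy martingale solution]\label{def}
A global finite energy martingale solution consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $W_k$ for its filtration, and progressively measurable processes $\rho\ge0$, $\bu$, $\eta$, $v$ with the following properties.
\begin{enumerate}
\item Almost surely, $h=1+\eta$ is continuous and nonnegative, $\eta(0)=\eta_0$, $\partial_t\eta=v$, the functions $\rho$ and $\bu$ vanish outside $Q$, and $\bu(t)\in H^1(\sO_{h(t)})$ for a.e.\ $t$. For all finite $p\ge1$ and $T$,
\begin{equation}\label{moments}
\bE\Big[\esssup_{t\le T}\big(\sE(\rho,\bu,h,v)+\|\eta\|_{H^2}^2\big)+\int_0^T\sD(\bu,v)\Big]^p<\infty .
\end{equation}
\item Almost surely, $\bu(t,y,0)=0$ and $\bu(t,y,h(t,y))=v(t,y)\ez$ for a.e.\ $(t,y)\in\{h>0\}$, in the sense of traces on vertical segments.
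\item Almost surely,
\begin{equation}\label{renorm}
\int_Qb(\rho)(\partial_t\phi+\bu\cdot\nabla\phi)+\big(b(\rho)-\rho b'(\rho)\big)\phi\dv\bu=-\int_{\sO_{h_0}}b(\rho_0)\phi(0)
\end{equation}
for all $\phi\in C^1_c([0,\infty)\times D)$. Here $b(\rho)=\rho$, or $b$ is any function in $C^1([0,\infty))$ with compactly supported derivative.
\item For every adapted random test pair $(\bq,\psi)$, almost surely, for a.e.\ $t$ such that the pair is admissible on $[0,t]$,
\begin{equation}\label{mom}
\begin{split}
\langle\rho\bu,\bq\rangle(t)&+\langle v,\psi\rangle(t)=\langle\bp_0,\bq(0)\rangle+\langle v_0,\psi(0)\rangle\\
&+\int_{Q_t}\rho\bu\cdot\partial_t\bq+\big(\rho\bu\otimes\bu+\rho^\gamma I-\bS(\nabla\bu)\big):\nabla\bq\\
&+\int_0^t\langle v,\partial_t\psi\rangle-\sA(h,\psi)-\alpha\langle\nabla v,\nabla\psi\rangle\\
&+\sum_k\int_0^t\big(\langle f_k(\rho,\rho\bu,\cdot),\bq\rangle+\langle g_k(\eta,v,\cdot),\psi\rangle\big)\,dW_k .
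\end{split}
\end{equation}
\item With $V=(\sqrt\rho\,\bu,v)$ and $F_k=F_k(\rho,\bu,h,v)$, almost surely, for a.e.\ $t$,
\begin{equation}\label{energy}
\sE(\rho,\bu,h,v)(t)+\int_0^t\sD(\bu,v)\le\sE_0+\sum_k\int_0^t(F_k,V)_\sH\,dW_k+\frac12\sum_k\int_0^t\|F_k\|_\sH^2 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $\gamma>3/2$ and $\alpha,\beta\ge0$. Assume \eqref{noise} and \eqref{data}. Then there exists a global finite energy martingale solution. If $\min h_0>0$, the first contact time $\tau=\inf\{t:\min_\Gamma h(t)=0\}$ is a stopping time, and $\bP(\tau\le t)\le C_pt^p$ for all $t\le1$ and all finite $p\ge1$.
\end{theorem}

\begin{remark}
For $\alpha>0$ and $\min h_0>0$, restricting to $[0,\tau)$ gives the existence statement of \cite{KT}, now with a lifespan that ends only at actual contact. For $f_k=g_k=0$, the proof gives a deterministic global weak solution satisfying \eqref{mom} for every admissible pair.
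\end{remark}

\begin{remark}
We do not treat $\gamma\le3/2$, and we prove nothing about the size of the contact set or the forces on it. For $\gamma>3$ and without noise, the solutions of \cite{Tr} carry such additional information, including $\ln h(t)\in L^1(\Gamma)$.
\end{remark}

\section{The approximation scheme}\label{sec:scheme}

Fix an integer $n\ge2$ and a time step $\delta\in(0,e^{-n})$ with $n/\delta\in\mathbb N$. Put $t_j=j\delta$. Let $\xi^j_k$, for $1\le j\le n/\delta$ and $1\le k\le n$, be independent symmetric random signs. In this section $C$ may depend on the data, and $C_n$ may depend on the data and on $n$. Neither depends on $\delta$, $j$ or the signs. At the end, $\delta=\delta_n$ is chosen small in terms of $n$.

\subsection{The operator splitting scheme}

The state at time $t_j$ is $(\rho^j,\bw^j,h^j,\nu^j)$. Here $h^j\in H^3(\Gamma)$ with $h^j\ge1/n$, the density satisfies $0\le\rho^j\le n$ and vanishes outside $\sO^j:=\sO_{h^j}$, and $\bw^j\in L^2(\rho^jdx)$, $\nu^j\in L^2(\Gamma)$ are the velocities. Its energy is denoted by $\sE^j$. We start from
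\[
\rho^0=\min(\rho_0,n),\qquad\bw^0=\bp_0/\rho_0,\qquad\nu^0=v_0,
\]
and a smooth $h^0\ge h_0+1/n$ such that $h^0\to h_0$ in $H^2$ as $n\to\infty$. Then $\sE^0\to\sE_0$.

\medskip
\noindent\textbf{The viscous subproblem.} Consider pairs $(\bu,v)\in H^1(\sO^j)^3\times H^3(\Gamma)$ with $\bu=0$ on the bottom, $\bu=v\ez$ on the graph of $h^j$, and $h^j+\delta v\ge1/n$. They form a closed convex set containing $(0,0)$. Let $(\bu^j,v^j)$ be the minimizer on this set of the coercive, strictly convex functional
\begin{multline*}
\frac12\int\rho^j|\bu-\bw^j|^2+\frac12\|v-\nu^j\|_{L^2}^2+\frac12\sA(h^j+\delta v,h^j+\delta v)\\
+\frac\delta2\Big(\sD(\bu,v)+\frac1n\|v\|_{H^3}^2\Big)-\delta\int(\rho^j)^\gamma\dv\bu .
\end{multline*}
The fluid integrals are over $\sO^j$. Set $h^{j+1}=h^j+\delta v^j$ and $\sD^j=\sD(\bu^j,v^j)+\frac1n\|v^j\|^2_{H^3}$.

\medskip
\noindent\textbf{The transport subproblem.} Let $\bU^j$ be a Lipschitz truncation of $\bu^j$ at level $K=\delta^{-1/2}$, as in Lemma \ref{lip}. It vanishes for $z\le0$ and equals $v^j\ez$ for $z\ge h^j$. For $0\le s\le\delta$ let
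\[
\Phi^j_s=\mathrm{id}+s\bU^j,\qquad J^j_s=\det\nabla\Phi^j_s .
\]
We transport the density and the velocity, and then cut the density:
\[
\tilde\rho^j=(\rho^j/J^j_\delta)\circ(\Phi_\delta^j)^{-1},\quad\hat\bu^j=\bu^j\circ(\Phi^j_\delta)^{-1},\quad\rho^{j+1}=\min(\tilde\rho^j,n),\quad L^j=\tilde\rho^j-\rho^{j+1}.
\]
To keep track of the energy, define
\begin{gather*}
\Lambda^j=\Big(1-\frac1n\Big)\delta\sD^j+\frac12\int\rho^j|\bu^j-\bw^j|^2+\frac12\|v^j-\nu^j\|_{L^2}^2+\int L^j\Big(n^{1/2}+\frac12|\hat\bu^j|^2\Big),\\
Z^j=\sE^j+\sum_{i<j}\Lambda^i,\qquad\mathsf H^j=1+Z^j+\|h^{j+1}\|_{L^2}^2 .
\end{gather*}

\medskip
\noindent\textbf{The stochastic subproblem.} Put
\[
V^j=\big(\sqrt{\rho^{j+1}}\,\hat\bu^j,v^j\big),\qquad F^j_k=\one_{\{k\le n\}}\one_{\{\mathsf H^j\le n\}}F_k(\rho^{j+1},\hat\bu^j,h^{j+1},v^j),
\]
and define the new velocities by
\[
\big(\sqrt{\rho^{j+1}}\,\bw^{j+1},\nu^{j+1}\big)=V^j+\sqrt\delta\sum_{k\le n}\xi^{j+1}_kF^j_k .
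\]
We fix one choice of $\bU^j$ for each of the finitely many histories $(\xi^1,\dots,\xi^j)$. Everything computed in step $j$, except $\bw^{j+1}$ and $\nu^{j+1}$, is then a function of that history.

\subsection{Energy estimates}

\begin{lemma}\label{step}
If $\delta$ is small enough in terms of $n$, the scheme is well defined up to time $n$, and $Z^j\le C_n$. Moreover, $\Phi^j_s$ is a bi-Lipschitz map of $\sO^j$ onto $\sO_{h^j+sv^j}$, and
\begin{gather}
\|\Phi_s^j-\mathrm{id}\|_{W^{1,\infty}(D)}\le C_n\delta^{1/2},\label{flow}\\
\|\nabla\bU^j\|^2_{L^2(\sO^j)}\le C_n\sD^j,\qquad|\sO^j\cap\{\bU^j\ne\bu^j\}|\le C_n\delta\sD^j,\label{trunc}\\
\sE(\rho^{j+1},\hat\bu^j,h^{j+1},v^j)+\Lambda^j\le\sE^j .\label{stepenergy}
\end{gather}
\end{lemma}

\begin{proof}
We prove by induction that $Z^j\le Z_*:=\sE^0+C_*n$, where $C_*$ is determined below by the data. Assume this at step $j$. Since $\Lambda^i\ge\delta\|v^i\|^2_{H^3}/(2n)$, we have
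\[
\|h^j\|_{H^3}\le\|h^0\|_{H^3}+\sum_{i<j}\delta\|v^i\|_{H^3}\le C_n .
\]
The derivative of the functional at its minimizer, in the direction of $(0,0)$, is nonnegative. This gives
\begin{equation}\label{vi}
\sE(\rho^j,\bu^j,h^{j+1},v^j)+\frac12\int\rho^j|\bu^j-\bw^j|^2+\frac12\|v^j-\nu^j\|_{L^2}^2+\delta\sD^j\le\sE^j+\delta\int(\rho^j)^\gamma\dv\bu^j .
\end{equation}
The last term is at most $C_n\delta(\sD^j)^{1/2}$. Hence $\delta\sD^j\le C_n$ and $\|v^j\|_{C^1}\le C_n\delta^{-1/2}$, and Lemma \ref{lip} yields \eqref{flow} and \eqref{trunc}.

For small $\delta$, $\Phi^j_s$ is therefore a bi-Lipschitz homeomorphism of $D$ with $\frac12\le J_s^j\le2$. It fixes $\{z\le0\}$ and maps $\{z\ge h^j\}$ onto $\{z\ge h^j+sv^j\}$. So it maps $\sO^j$ onto $\sO_{h^j+sv^j}$.

Transport preserves the kinetic energy. For the internal energy, we use
\[
(J_\delta^j)^{1-\gamma}=1-(\gamma-1)\delta\dv\bU^j+O(\delta^2|\nabla\bU^j|^2)
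\]
and the bound $\|\nabla(\bU^j-\bu^j)\|_{L^1(\sO^j)}\le C_n\delta^{1/2}\sD^j$, which follows from \eqref{trunc}. Since $\rho^j\le n$,
\[
\int\frac{(\tilde\rho^j)^\gamma}{\gamma-1}=\int\frac{(\rho^j)^\gamma(J^j_\delta)^{1-\gamma}}{\gamma-1}\le\int\frac{(\rho^j)^\gamma}{\gamma-1}-\delta\int(\rho^j)^\gamma\dv\bu^j+C_n\delta^{3/2}\sD^j .
\]
We require $C_n\delta^{1/2}\le1/n$. The derivative of $\rho^\gamma/(\gamma-1)$ exceeds $n^{1/2}$ for $\rho\ge n$, so the cut lowers the energy by at least the last term of $\Lambda^j$. Together with \eqref{vi}, this proves \eqref{stepenergy}.

The mass never increases. Hence \eqref{noise} and \eqref{stepenergy} imply
\begin{gather}
\|V^j\|_\sH^2\le2Z^j,\qquad\|F_k^j\|^2_\sH\le Cc_k^2\mathsf H^j,\label{Fbound}\\
Z^{j+1}\le Z^j+\sqrt\delta\sum_{k\le n}\xi_k^{j+1}(F^j_k,V^j)_\sH+\frac\delta2\Big\|\sum_{k\le n}\xi^{j+1}_kF_k^j\Big\|_\sH^2 .\label{Zstep}
\end{gather}
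If $\mathsf H^j>n$, then $Z^{j+1}\le Z^j$. If $\mathsf H^j\le n$, the Cauchy--Schwarz inequality and $n\delta\le1$ give $Z^{j+1}\le C_*n$, with $C_*$ depending only on the data. This closes the induction.
\end{proof}

\begin{lemma}\label{momentlemma}
Let $\mathsf H_n(T)=\max\{\mathsf H^j:t_j\le T,\ t_j<n\}$. For $2\le p<\infty$ we have $\bE\,\mathsf H_n(T)^p\le C_{p,T}$, uniformly in $n$ and $\delta$.
\end{lemma}

\begin{proof}
Since $\|v^i\|_{L^2}^2\le2Z^i$, we have $\mathsf H^j\le C_T(1+\max_{i\le j}Z^i)$ for $t_j\le T$. By \eqref{Fbound} and Khintchine's inequality in a Hilbert space, the two increments in \eqref{Zstep} have $L^p$ norms at most $C_p\sqrt\delta\,\mathsf H^j$ and $C_p\delta\mathsf H^j$, conditionally on the history. The first is a martingale difference. Burkholder's inequality gives
\[
\bE\max_{i\le j}(Z^i)^p\le C_{p,T}\Big(1+\sum_{i<j}\delta\,\bE(\mathsf H^i)^p\Big),
\]
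and the discrete Gronwall lemma finishes the proof.
\end{proof}

\subsection{The approximate weak formulation}

For $t=t_j+s$ with $0\le s<\delta$, define
\begin{gather*}
h_n=h^j+sv^j,\qquad v_n=v^j,\qquad\nu_n=\nu^j+\tfrac s\delta(v^j-\nu^j),\\
\rho_n\circ\Phi^j_s=\rho^j/J^j_s,\qquad\bu_n\circ\Phi^j_s=\bu^j,\qquad\bU_n\circ\Phi^j_s=\bU^j\one_{\sO^j},\\
\mm_n\circ\Phi^j_s=(\rho^j/J^j_s)\big(\bw^j+\tfrac s\delta(\bu^j-\bw^j)\big).
\end{gather*}
Thus $\rho_n\le2n$, and $\bU_n(t)-\bu_n(t)\in H^1_0(\sO_{h_n(t)})$. On the same interval we set
\[
(\hat\rho_n,\hat\bu_n,\hat h_n,V_n,F_{n,k})=(\rho^{j+1},\hat\bu^j,h^{j+1},V^j,F^j_k).
\]
With sums running over $k\le n$ and over all $j$ such that $t_{j+1}\le t$, let
\begin{gather*}
W_{n,k}(t)=\sqrt\delta\sum_j\xi_k^{j+1},\qquad
\langle N_n(t),(\bq,\psi)\rangle=\sqrt\delta\sum_{j,k}\xi^{j+1}_k\big(F^j_k,(\sqrt{\rho^{j+1}}\,\bq,\psi)\big)_\sH,\\
M_n(t)=\sqrt\delta\sum_{j,k}\xi^{j+1}_k(F_k^j,V^j)_\sH,\qquad
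I_n(t)=\frac\delta2\sum_j\Big\|\sum_k\xi_k^{j+1}F^j_k\Big\|_\sH^2 .
\end{gather*}
We put $W_{n,k}=0$ for $k>n$ and freeze all processes after time $n$. Since $L^1(D)\subset H^{-2}(D)$, the process $N_n$ is a martingale in $\sH_-:=H^{-2}(D)^3\times L^2(\Gamma)$. The definition of $\Lambda^j$ shows that the cuts are small:
\begin{equation}\label{loss}
\sum_{t_{j+1}\le T}\int L^j(1+|\hat\bu^j|)\le Cn^{-1/4}\mathsf H_n(T).
\end{equation}
Let $\sB$ be the set of $b\in C^1([0,\infty))$ with $b(0)=0$ and compactly supported derivative. We write $b^\sharp(\rho)=b(\rho)-\rho b'(\rho)$.

\begin{proposition}\label{approx}
The step $\delta=\delta_n$ can be chosen so that the following statements hold on $[0,n)$ for every choice of signs.
\begin{enumerate}
\item There is a matrix field $R_n$, supported in the fluid domain, such that
\begin{multline}\label{errors}
\sup_{j,s}\|\Phi_s^j-\mathrm{id}\|_{W^{1,\infty}}+\|\mm_n-\rho_n\bu_n\|_{L^2L^2}+\|\nu_n-v_n\|_{L^2L^2}\\
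+\|\bU_n-\bu_n\|_{L^1W^{1,3/2}}+\|R_n\|_{L^1L^{6/5}}\le e^{-n}
\end{multline}
and
\begin{equation}\label{momn}
\begin{split}
\langle\mm_n,\bq\rangle(t)&+\langle\nu_n,\psi\rangle(t)=\langle\rho^0\bw^0,\bq(0)\rangle+\langle v_0,\psi(0)\rangle\\
&+\int_0^t\!\!\int_D\mm_n\cdot\partial_t\bq+\big(\mm_n\otimes\bu_n+\rho_n^\gamma I-\bS(\nabla\bu_n)+R_n\big):\nabla\bq\\
&+\int_0^t\langle\nu_n,\partial_t\psi\rangle-\sA(\hat h_n,\psi)-\alpha\langle\nabla v_n,\nabla\psi\rangle-\tfrac1n(v_n,\psi)_{H^3}\\
&+\int_{(0,t]}\langle dN_n,(\bq,\psi)\rangle-\sum_{t_{j+1}\le t}\langle L^j\hat\bu^j,\bq(t_{j+1})\rangle .
\end{split}
\end{equation}
Here $(\bq,\psi)$ is any smooth pair such that, at all times in $[0,t]$, $\bq=0$ on the bottom, $\bq=\psi\ez$ on the graph of $h_n$, and $\hat h_n>1/n$ on $\supp\psi$.
\item If $b\in\sB$ is constant on $[n,\infty)$, then
\begin{equation}\label{renormn}
\partial_tb(\rho_n)+\dv(b(\rho_n)\bu_n)=b^\sharp(\rho_n)\dv\bu_n+r_{n,b}
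\end{equation}
on $(0,n)\times D$ with initial value $b(\rho_0)$, and $\|r_{n,b}\|_{L^1H^{-1}}\le Ce^{-n}\sup_{[0,2n]}(|b|+|b^\sharp|)$. For $b(\rho)=\rho$ the same holds with initial value $\rho^0$ and additional jumps $-L^j$ at the times $t_{j+1}$.
\item We have
\begin{equation}\label{energyn}
\sE(\hat\rho_n,\hat\bu_n,\hat h_n,v_n)(t)+\Big(1-\frac2n\Big)\int_0^t\sD(\bu_n,v_n)\le\sE^0+M_n(t)+I_n(t).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $t=t_j+s$ and $\Phi=\Phi^j_s$. The pair $(\bq(t)\circ\Phi,\psi(t))$ satisfies the boundary conditions on $\sO^j$, and the obstacle is inactive on $\supp\psi(t)$. The Euler--Lagrange equation therefore applies to it:
\begin{multline*}
\frac1\delta\int\rho^j(\bu^j-\bw^j)\cdot(\bq\circ\Phi)+\frac1\delta\langle v^j-\nu^j,\psi\rangle\\
=\int_{\sO^j}\Sigma^j:\nabla(\bq\circ\Phi)-\sA(h^{j+1},\psi)-\alpha\langle\nabla v^j,\nabla\psi\rangle-\frac1n(v^j,\psi)_{H^3},
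\end{multline*}
where $\Sigma^j=(\rho^j)^\gamma I-\bS(\nabla\bu^j)$. We also have
\[
\langle\mm_n,\bq\rangle=\int\rho^j\big(\bw^j+\tfrac s\delta(\bu^j-\bw^j)\big)\cdot(\bq\circ\Phi).
\]
Differentiate this identity in $s$, insert the Euler--Lagrange equation, change variables, and add the jumps at the grid points. The result is \eqref{momn} with
\[
R_n=\mm_n\otimes(\bU_n-\bu_n)+\Big[\big(\Sigma^j\nabla\Phi^T/J_s^j\big)\circ\Phi^{-1}-\rho_n^\gamma I+\bS(\nabla\bu_n)\Big].
\]
By \eqref{flow}, the bracket is bounded by $C_n\delta^{1/2}(1+|\nabla\bu_n|)$. By \eqref{trunc} and H\"older's inequality,
\[
\|\bU^j-\bu^j\|_{W^{1,3/2}(\sO^j)}\le C_n\delta^{1/6}(\sD^j)^{2/3}.
\]
Moreover $\sum_j\Lambda^j\le C_n$, $\|\mm_n\|_{L^\infty L^2}\le C_n$ and $W^{1,3/2}(D)\subset L^3(D)$. The two $L^2L^2$ norms in \eqref{errors} are at most $C_n(\delta\sum_j\Lambda^j)^{1/2}$. So the left side of \eqref{errors} is at most $C_n\delta^{1/6}$, and we choose $\delta$ accordingly.

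(2) Differentiate $\int b(\rho_n)\phi=\int b(\rho^j/J^j_s)J^j_s\,\phi\circ\Phi$ in $s$, using $\partial_sJ_s^j=J^j_s(\dv\bU_n)\circ\Phi$ on $\sO^j$. Between grid points this gives
\begin{equation}\label{exact}
\partial_tb(\rho_n)+\dv(b(\rho_n)\bU_n)=b^\sharp(\rho_n)\dv\bU_n .
\end{equation}
If $b$ is constant on $[n,\infty)$, the cut does not change $b(\rho_n)$. Replacing $\bU_n$ by $\bu_n$ produces $r_{n,b}$. Its bound follows from \eqref{errors}, since $W^{1,3/2}(D)\subset L^2(D)$ and $L^{3/2}(D)\subset H^{-1}(D)$.

(3) Combine \eqref{stepenergy} and \eqref{Zstep} with $\sD(\bu_n,v_n)\le(1+C_n\delta^{1/2})\sD^j$, and decrease $\delta$ if necessary.
\end{proof}

\section{Passage to the limit $n\to\infty$}\label{sec:limit}

We first fix some notation. Let $r=2\gamma/(\gamma+1)$. Because $\gamma>3/2$, its conjugate exponent $r'$ lies in $(2,6)$. Choose $s_1\in(r',6)$ and set
\[
\frac1{s_2}=\frac1{r'}-\frac1{s_1},\qquad\sigma=\frac3{s_1}-\frac12\in(0,1),\qquad\theta=\min\Big(1,\frac\gamma{s_2}\Big).
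\]
Then $1-3/s_2>\sigma$. Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $k\ge1$ define
\[
T_k(\rho)=\int_0^\rho\chi(a/k)\min(1,ka)\,da,\qquad b_n(\rho)=\big(1+T_{n/2}(\rho)\big)^\theta-1 .
\]
These functions belong to $\sB$, and $0\le T_k'\uparrow1$ on $(0,\infty)$ as $k\to\infty$. The function $b_n$ is constant on $[n,\infty)$. For $\rho\le2n$ we have $1+T_{n/2}(\rho)\ge(1+\rho)/4$, and hence
\begin{equation}\label{bn}
b_n(\rho)\ge(\rho/4)^\theta-1,\qquad b_n(\rho)+|b_n^\sharp(\rho)|\le C\min(\rho,\rho^\theta).
\end{equation}
Consequently, for $b=b_n$ or $b=T_k$,
\begin{equation}\label{bnorm}
\sup_{t\le T}\big(\|b(\rho_n)\|_{L^{s_2}}+\|b^\sharp(\rho_n)\|_{L^{s_2}}\big)\le C\,\mathsf H_n(T),
\end{equation}
where $C$ depends on $k$ in the second case.

For dyadic $\kappa\le1/8$ let $G_\kappa(x)=-\chi(|x|/\kappa)/(4\pi|x|)$. Then
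\begin{equation}\label{kernel}
\Delta G_\kappa*B=B-\zeta_\kappa*B,\qquad\|\nabla G_\kappa*B\|_{L^\infty}\le C\kappa^\sigma\|B\|_{L^{s_2}}.
\end{equation}
Here $\zeta_\kappa=\kappa^{-3}\zeta(\cdot/\kappa)$ for a fixed $\zeta\in C_c^\infty(\R^3)$ with integral one. Finally, fix a nonnegative smooth bump on $\R^4$ that is positive at the origin. Let $\mathcal T$ be the countable family of its rational translates and small rational dilates that are supported in $(0,\infty)\times D$.

\subsection{Tightness of laws}

For $\varphi\in\mathcal T$ and $b=b_n$ or $b=T_k$, put
\[
Y_n(b,\varphi,\kappa)=\int\big\langle dN_n,(\varphi\nabla G_\kappa*b(\rho_n),0)\big\rangle .
\]
This makes sense whether or not $\varphi$ is supported in the fluid. The density $\rho_n(t_{j+1})=\rho^{j+1}$ depends only on $\xi^1,\dots,\xi^j$, so $Y_n$ is a sum of martingale differences. By \eqref{Fbound}, \eqref{bnorm}, \eqref{kernel} and Lemma \ref{momentlemma},
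\begin{equation}\label{Y}
\bE|Y_n(b_n,\varphi,\kappa)|^2\le C_\varphi,\qquad\bE|Y_n(T_k,\varphi,\kappa)|^2\le C_{k,\varphi}\,\kappa^{2\sigma}.
\end{equation}

Let $e$ range over countable sets of smooth compactly supported functions that are dense in the relevant $H^2$ spaces. We collect in $\mathcal U_n$ the real processes
\begin{equation}\label{coords}
W_{n,k},\quad\langle N_n,e\rangle,\quad M_n,\quad\int_0^\cdot\langle\rho_n,e\rangle,\quad\int_0^\cdot\langle\bu_n,e\rangle,\quad\int_0^\cdot\langle v_n,e\rangle,
\end{equation}
where the first three are interpolated linearly between grid points, and the real random variables
\[
\mathsf H_n(T),\quad\sup_{t\le T}\|N_n(t)\|_{\sH_-},\quad Y_n(b_n,\varphi,\kappa),\quad Y_n(T_k,\varphi,\kappa)\qquad(T,k\in\mathbb N,\ \varphi\in\mathcal T,\ \kappa\text{ dyadic}).
\]

\begin{proposition}
The laws of $\mathcal U_n$ are tight in the Polish space $C([0,\infty))^{\mathbb N}\times\R^{\mathbb N}$.
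\end{proposition}

\begin{proof}
It suffices to treat each coordinate. For the real variables we use Lemma \ref{momentlemma}, Doob's inequality and \eqref{Y}. For the three martingales in \eqref{coords}, the inequalities of Burkholder and Khintchine bound the fourth moment of an increment over $[s,t]\subset[0,T]$ by $C|t-s|^2$, so Kolmogorov's criterion applies. The remaining processes start at zero, and their derivatives are bounded in $L^2(0,T)$ by $C\mathsf H_n(T)$.
\end{proof}

\subsection{Skorohod representation and pathwise bounds}

By the theorems of Prokhorov and Skorohod, we may pass to a subsequence and to a new probability space on which $\mathcal U_n$ converges almost surely. Each $\mathcal U_n$ takes finitely many values and determines the signs. So the new $\mathcal U_n$ is again produced by the scheme, from signs with the same law, and all of Section \ref{sec:scheme} remains valid. We keep the notation. The step processes in \eqref{coords} converge locally uniformly along with their interpolants. We call the limits of $W_{n,k}$ and $M_n$ respectively $W_k$ and $M$.

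By \eqref{Y} and Fatou's lemma, $\bE\sum_\kappa|\lim_nY_n(T_k,\varphi,\kappa)|^2<\infty$. Hence, almost surely, for all $k$ and $\varphi$,
\begin{equation}\label{Ylimit}
\lim_{\kappa\to0}\lim_{n\to\infty}Y_n(T_k,\varphi,\kappa)=0 .
\end{equation}

\emph{From here to the end of Section \ref{sec:vel} we fix an outcome for which these convergences hold.} Constants may depend on it and on an arbitrary finite $T$, and all norms are taken over $(0,T)$.

The sequence $\mathsf H_n(T)$ is bounded. By \eqref{stepenergy} and Lemma \ref{sob}, so are the norms
\begin{equation}\label{bounds}
\begin{gathered}
\|\rho_n\|_{L^\infty L^\gamma},\quad\|\mm_n\|_{L^\infty L^r},\quad n^{-1/2}\|\mm_n\|_{L^\infty L^2},\quad\|\sqrt{\rho_n}\bu_n\|_{L^\infty L^2},\quad\|\nabla\bu_n\|_{L^2L^2},\\
\|\bu_n\|_{L^2L^{s_1}},\quad\|h_n\|_{L^\infty H^2},\quad\|v_n\|_{L^\infty L^2\cap L^2H^{1/4}},\quad\sqrt\alpha\|\nabla v_n\|_{L^2L^2},\quad n^{-1/2}\|v_n\|_{L^2H^3}.
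\end{gathered}
\end{equation}
Since the coordinates \eqref{coords} converge, the whole sequences $\rho_n$, $\bu_n$, $v_n$ converge weakly to limits $\rho$, $\bu$, $v$. Likewise $N_n(t)\rightharpoonup N(t)$ in $\sH_-$, and $\langle N_n,e\rangle\to\langle N,e\rangle$ locally uniformly for every $e\in H^2(D)^3\times L^2(\Gamma)$. By the Arzel\`a--Ascoli theorem,
\[
h_n,\ \hat h_n\to h:=h_0+\int_0^\cdot v\ \ge0\qquad\text{uniformly on }[0,T]\times\Gamma .
\]
We put $\eta=h-1$ and define $Q$ from this $h$.

A compact subset of $Q$ lies in the approximate fluid region for large $n$, and a compact subset of $\{z>h\}$ lies outside it. The graph of $h$ is a null set. So $\rho$ and $\bu$ vanish outside $Q$, and $\nabla\bu_n\rightharpoonup\nabla\bu$ in $L^2$ for the extensions by zero. The boundary conditions for $\bu_n$ say that the distributional $z$-derivative of $\bu_n+\one_{\{z>h_n\}}v_n\ez$ on $D$ is the extension by zero of $\partial_z\bu_n$. This identity passes to the limit and gives Definition \ref{def}(2). Lower semicontinuity, Fatou's lemma and Lemma \ref{momentlemma} give \eqref{moments}.

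\subsection{Weak convergence of the pressure}

Let $\Pi_n=\rho_n^\gamma-(\mu+\lambda)\dv\bu_n$ be the effective viscous flux. By an \emph{interior cylinder} we mean a set $\mathcal I\times\mathcal K\Subset Q$, where $\mathcal I$ is an open interval and $\mathcal K$ is a small open ball.

\begin{lemma}\label{flux}
Let $\varphi\in\mathcal T$ be supported in an interior cylinder $\mathcal I\times\mathcal K$. Let $b=b_n$ or $b=T_k$, and put $B=b(\rho_n)$. For small $\kappa$ and large $n$,
\[
\Big|\iint\varphi\,\Pi_n\,(B-\zeta_\kappa*B)\Big|\le C\kappa^\sigma+|Y_n(b,\varphi,\kappa)|+C_\kappa n^2e^{-n},
\]
where $C$ is independent of $n$ and $\kappa$, and $C_\kappa$ is independent of $n$.
\end{lemma}

\begin{proof}
Let $\Psi=G_\kappa*B$ and $\bq=\varphi\nabla\Psi$. By \eqref{exact} and the Calder\'on--Zygmund inequality, $\bq$ belongs to $W^{1,6}$ in space-time. It is compactly supported in the fluid region. Its mollifications converge in $W^{1,6}$ and uniformly, so we may use $(\bq,0)$ in \eqref{momn}. We have
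\[
\int\bS(\nabla\bu_n):\nabla\bq=(\mu+\lambda)\int\dv\bu_n\dv\bq+\mu\int\curl\bu_n\cdot\curl\bq,
\]
with $\dv\bq=\varphi(B-\zeta_\kappa*B)+\nabla\varphi\cdot\nabla\Psi$ and $\curl\bq=\nabla\varphi\times\nabla\Psi$. So the pressure and the viscous stress produce the integral in the statement.

Every term in which a derivative falls on $\varphi$, and also the sum over the cuts, is bounded by $C\|\nabla\Psi\|_{L^\infty}\le C\kappa^\sigma$. This follows from \eqref{loss}, \eqref{bnorm}, \eqref{kernel} and \eqref{bounds}. The term with $R_n$ is at most $e^{-n}\|\nabla\bq\|_{L^\infty L^6}\le C_\kappa ne^{-n}$. The noise term is $Y_n(b,\varphi,\kappa)$. What remains is
\[
\iint\varphi\,\mm_n\cdot(\partial_t+\bu_n\cdot\nabla)\nabla\Psi .
\]
By \eqref{renormn},
\begin{multline*}
(\partial_t+\bu_n\cdot\nabla)\nabla\Psi(x)=\int_{0<|x'|<2\kappa}\nabla^2G_\kappa(x')\big(\bu_n(x)-\bu_n(x-x')\big)B(x-x')\,dx'\\
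+\nabla G_\kappa*\big(b^\sharp(\rho_n)\dv\bu_n\big)+\nabla G_\kappa*r_{n,b}.
\end{multline*}
The Dirac part of $\nabla^2G_\kappa$ cancels in the first term.

Interpolation between $L^2$ and $L^6$ gives
\[
\|\bu_n-\bu_n(\cdot-x')\|_{L^{s_1}(\supp\varphi(t))}\le C|x'|^\sigma\|\bu_n\|_{H^1(\mathcal K)} .
\]
Since $|\nabla^2G_\kappa(x')|\le C|x'|^{-3}$, the first term has norm at most $C\kappa^\sigma\|B\|_{L^{s_2}}\|\bu_n\|_{H^1(\mathcal K)}$ in $L^{r'}(\supp\varphi(t))$. The second term obeys the same bound with $b^\sharp(\rho_n)$ in place of $B$. This is Young's inequality, because $\|\nabla G_\kappa\|_{L^a}=C\kappa^\sigma$ when $1/a=1/2+1/s_1$. Pairing with $\mm_n\in L^\infty L^r$, these two terms contribute at most $C\kappa^\sigma$. The third contributes at most $C_\kappa\|\mm_n\|_{L^\infty L^2}\|r_{n,b}\|_{L^1H^{-1}}\le C_\kappa n^2e^{-n}$.
\end{proof}

\begin{proposition}[Interior pressure estimate]\label{higher}
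The sequence $\rho_n$ is bounded in $L^{\gamma+\theta}_{\rm loc}(Q)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{flux} with $b=b_n$ and one fixed $\kappa$. The sequence $Y_n(b_n,\varphi,\kappa)$ converges, $\zeta_\kappa*B$ is bounded in $L^\infty$, and $B\dv\bu_n$ is bounded in $L^1$. So $\iint\varphi\rho_n^\gamma b_n(\rho_n)\le C$, and we conclude by \eqref{bn}.
\end{proof}

We now pass to a subsequence, depending on the outcome, along which $(\rho_n,\dv\bu_n)$ generates a Young measure. Weak limits along it are denoted by a bar, and $\pi_{t,x}$ is the Young measure of $\rho_n$.

Let $b\in\sB$. By \eqref{renormn}, $\langle b(\rho_n),e\rangle$ is bounded in $BV(0,T)$ for every test function $e$. Lemma \ref{AL} shows that $b(\rho_n)\to\ov{b(\rho)}$ in $L^2(\mathcal I;H^{-1}(\mathcal K))$ on interior cylinders. Hence $b(\rho_n)\bu_n\rightharpoonup\ov{b(\rho)}\bu$ in $L^2$, and
\begin{equation}\label{barb}
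\partial_t\ov{b(\rho)}+\dv\big(\ov{b(\rho)}\bu\big)=\ov{b^\sharp(\rho)\dv\bu}\quad\text{on }(0,\infty)\times D,\qquad\ov{b(\rho)}(0)=b(\rho_0).
\end{equation}
It also follows that $\zeta_\kappa*b(\rho_n)\to\zeta_\kappa*\ov{b(\rho)}$ in $L^p(\supp\varphi)$ for every finite $p$.

Take $b=T_k$ in Lemma \ref{flux}. Let $n\to\infty$ and then $\kappa\to0$, using Proposition \ref{higher} and \eqref{Ylimit}. As $\varphi$ ranges over $\mathcal T$, Lebesgue's differentiation theorem yields
\begin{equation}\label{evf}
\mathsf C_k:=\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k(\rho)}=(\mu+\lambda)\Big(\ov{T_k(\rho)\dv\bu}-\ov{T_k(\rho)}\dv\bu\Big)\quad\text{a.e.\ in }Q .
\end{equation}

\subsection{Renormalized solutions}

We introduce the variances
\[
\mathsf V_k=\frac12\iint|T_k(a)-T_k(a')|^2\,d\pi(a)\,d\pi(a'),\qquad\mathsf V=\frac12\iint|a-a'|^2\,d\pi(a)\,d\pi(a').
\]
Then $\mathsf V_k\uparrow\mathsf V$ and $\ov{T_k(\rho)}\uparrow\rho=\int a\,d\pi(a)$ almost everywhere.

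\begin{lemma}\label{var}
We have $\mathsf C_k\ge\mathsf V_k^{(\gamma+1)/2}$ and $\mathsf V\in L^1(Q_T)$.
\end{lemma}

\begin{proof}
By Proposition \ref{higher},
\[
\mathsf C_k=\frac12\iint(a^\gamma-a'^\gamma)\big(T_k(a)-T_k(a')\big)\,d\pi(a)\,d\pi(a').
\]
The integrand is at least $|T_k(a)-T_k(a')|^{\gamma+1}$, so Jensen's inequality proves the first claim. By \eqref{evf},
\[
\int_{Q_T}\mathsf V_k^{(\gamma+1)/2}\le(\mu+\lambda)\lim_n\int_{Q_T}\big(T_k(\rho_n)-\ov{T_k(\rho)}\big)\dv\bu_n\le C\Big(\int_{Q_T}\mathsf V_k\Big)^{1/2}.
\]
Since $Q_T$ has finite measure, $\int_{Q_T}\mathsf V_k$ is bounded independently of $k$.
\end{proof}

\begin{lemma}\label{renormlemma}
Identity \eqref{renorm} holds for every $b\in C^1([0,\infty))$ with compactly supported derivative.
\end{lemma}

\begin{proof}
\textbf{Step 1: away from the boundary.} Let $Q^+=\{t\ge0,\ 0<z<h\}$ and $\varrho_k=\ov{T_k(\rho)}$. This bounded function solves \eqref{barb} with the source $S_k=\ov{T_k^\sharp(\rho)\dv\bu}\in L^2$. On cylinders compactly contained in $Q^+$ we have $\bu\in L^2H^1$. There, by the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, the spatial mollifications of $\varrho_k$ solve the same equation up to an error tending to zero in $L^1_{\rm loc}$. The chain rule then gives
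\begin{equation}\label{DLk}
\partial_tb(\varrho_k)+\dv(b(\varrho_k)\bu)=b^\sharp(\varrho_k)\dv\bu+b'(\varrho_k)S_k
\end{equation}
against test functions in $C^1_c(Q^+)$, with initial value $b(T_k(\rho_0))$.

Suppose that $b'=0$ on $[a_0,\infty)$, and let $E_k=Q_T\cap\{\varrho_k\le a_0\}$. Since $|T_k^\sharp(a)|\le k^{-1}+2k\one_{\{a>k\}}$, the Cauchy--Schwarz inequality gives
\[
\int_{Q_T}|b'(\varrho_k)S_k|\le C\Big(\int_{E_k}k^{-2}+k^2\pi((k,\infty))\Big)^{1/2}.
\]
For $a>k$ we have $T_k(a)\ge k/2$. If $k\ge4a_0$, Chebyshev's inequality therefore gives $k^2\pi((k,\infty))\le16\mathsf V_k\le16\mathsf V$ on $E_k$. Also $k^2\pi((k,\infty))\to0$ wherever $\mathsf V$ is finite. By Lemma \ref{var} and dominated convergence, the last term of \eqref{DLk} tends to zero in $L^1(Q_T)$. Letting $k\to\infty$, we obtain \eqref{renorm} for $\phi\in C_c^1(Q^+)$. By density it holds for compactly supported $\phi\in H^1(Q^+)$.

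\textbf{Step 2: up to the boundary.} On $Q^+$ define
\[
\vartheta_\ell=\big(1-\chi(z/\ell)\big)\big(1-\chi((h-z)/\ell)\big).
\]
For $\phi\in C^1_c([0,\infty)\times D)$, Step 1 applies to $\vartheta_\ell\phi$. Since $(\partial_t+\bu\cdot\nabla)(h-z)=(\bu-v\ez)\cdot(\nabla h,-1)$,
\[
|(\partial_t+\bu\cdot\nabla)\vartheta_\ell|\le\frac C\ell\Big(|\bu|\one_{\{z<2\ell\}}+(1+|\nabla h|)|\bu-v\ez|\one_{\{h-z<2\ell\}}\Big).
\]
By the boundary conditions, $|\bu|$ in the first layer and $|\bu-v\ez|$ in the second are at most $(2\ell\int_0^h|\partial_z\bu|^2dz)^{1/2}$. The right side therefore has $L^1(Q_T)$ norm at most
\[
C\ell^{1/2}\,\|1+|\nabla h|\|_{L^2L^2}\,\|\partial_z\bu\|_{L^2L^2}.
\]
Because $b$ is bounded, we may let $\ell\to0$. No lower bound on $h$ has been used.
\end{proof}

\subsection{Strong convergence of the density}

\begin{proposition}\label{strongrho}
We have $\rho_n\to\rho$ in $L^p(0,T;L^s(D))$ for $p<\infty$ and $1\le s<\gamma$, and $\rho_n^\gamma\to\rho^\gamma$ in $L^1_{\rm loc}(Q)$.
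\end{proposition}

\begin{proof}
Define $b$ by $b(0)=0$ and $b'(\rho)=\int_\rho^\infty T_k'(a)a^{-1}da$. Then $b\in\sB$ is concave and $b^\sharp=T_k$. Integrate \eqref{barb} and \eqref{renorm} in space and subtract. For a.e.\ $t$,
\[
\int_{Q_t}\ov{T_k(\rho)\dv\bu}-T_k(\rho)\dv\bu=\int_D\big(\ov{b(\rho)}-b(\rho)\big)(t)\le0 .
\]
By \eqref{evf} and Lemma \ref{var}, it follows that
\[
\int_{Q_t}\mathsf V_k^{(\gamma+1)/2}\le(\mu+\lambda)\int_{Q_t}\big(T_k(\rho)-\ov{T_k(\rho)}\big)\dv\bu .
\]
The difference $T_k(\rho)-\ov{T_k(\rho)}$ tends to zero a.e. Its modulus is at most $\int|a-\rho|\,d\pi\le\mathsf V^{1/2}$, which lies in $L^2(Q_T)$. So the right side tends to zero, and $\mathsf V=0$. Thus $\pi$ is a Dirac mass and $\rho_n\to\rho$ in measure.

The limit $\rho$ does not depend on the subsequence, so the whole sequence converges in measure. The assertions now follow from \eqref{bounds} and Proposition \ref{higher}.
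\end{proof}

In particular, $\rho_n\bu_n\rightharpoonup\rho\bu$, $\mm_n\rightharpoonup\rho\bu$ and $\sqrt{\rho_n}\bu_n\rightharpoonup\sqrt\rho\,\bu$. Proposition \ref{approx}(2) and \eqref{loss} now give \eqref{renorm} for $b(\rho)=\rho$.

\subsection{Strong convergence of the velocities}\label{sec:vel}

\begin{proposition}\label{strongu}
In $L^2$ of space and time, $\sqrt{\rho_n}\bu_n\to\sqrt\rho\,\bu$, $v_n\to v$ and $\sqrt{\hat\rho_n}\to\sqrt\rho$. Moreover $V_n\to V$ and $F_{n,k}\to F_k$ in $L^2(0,T;\sH)$.
\end{proposition}

\begin{proof}
\textbf{The fluid velocity.} Let $\mathcal I\times\mathcal K$ be an interior cylinder and $e\in C_c^\infty(\mathcal K)^3$. By \eqref{momn}, \eqref{loss} and \eqref{bounds}, the function $\langle\mm_n,e\rangle-\langle N_n,(e,0)\rangle$ is bounded in $BV(\mathcal I)$. Its second term converges uniformly. Since $r>6/5$, the embedding $L^r(\mathcal K)\subset H^{-1}(\mathcal K)$ is compact. Lemma \ref{AL} gives $\mm_n\to\rho\bu$ in $L^2(\mathcal I;H^{-1}(\mathcal K))$.

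Therefore $\mm_n\cdot\bu_n\to\rho|\bu|^2$ in distributions on $Q$. This sequence is bounded in a Lebesgue space with exponent greater than one, because $s_1>r'$. Its integrals over $(0,T)\times D$ thus converge. By \eqref{errors}, $\iint\rho_n|\bu_n|^2\to\iint\rho|\bu|^2$. Together with weak convergence, this proves the first claim.

\textbf{The plate velocity.} Let $\mathcal I\times\mathcal K'\Subset\{h>0\}$, with $\mathcal K'$ a disc, and let $\psi\in C_c^\infty(\mathcal K')$. Choose $\phi\in C_c^\infty(0,\infty)$ equal to one near the closure of $h(\mathcal I\times\mathcal K')$, and put $\bq=\phi(z)\psi(y)\ez$. For large $n$, \eqref{momn} applies to this pair times any test function on $\mathcal I$. So
\[
\langle\nu_n,\psi\rangle+\langle\mm_n,\bq\rangle-\langle N_n,(\bq,\psi)\rangle
\]
is bounded in $BV(\mathcal I)$. We already know that its last two terms converge in $L^2(\mathcal I)$. By \eqref{errors}, the $L^2H^{1/4}$ bound and Lemma \ref{AL}, $v_n\to v$ in $L^2(\mathcal I\times\mathcal K')$.

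Near the contact set we use $|v_n|^2\le h_n\int|\partial_z\bu_n|^2dz$. It gives $\iint_{\{h\le\ep\}}|v_n|^2\le C\ep$ for large $n$. Near $t=0$ we use the $L^\infty L^2$ bound. Hence $v_n\to v$ in $L^2((0,T)\times\Gamma)$.

\textbf{The noise coefficients.} For $t=t_j+s$ let $\Theta=\Phi^j_s\circ(\Phi^j_\delta)^{-1}$. The maps $\phi\mapsto(\phi\circ\Theta)(\det\nabla\Theta)^{1/2}$ are isometries of $L^2((0,T)\times D)$. By \eqref{errors} they converge to the identity on $C_c$, hence strongly on $L^2$. They send $(\sqrt{\rho_n},\sqrt{\rho_n}\bu_n)$ to $(\sqrt{\tilde\rho^j},\sqrt{\tilde\rho^j}\hat\bu^j)$. The cut changes this pair by a function whose squared $L^2$ norm is at most
\[
\delta_n\sum_{t_j\le T}\int L^j(1+|\hat\bu^j|^2)\le C\delta_n .
\]
This proves the convergence of $\sqrt{\hat\rho_n}$ and of $V_n$.

For large $n$ the indicators in the definition of $F_{n,k}$ equal one on $[0,T]$. We have
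\[
\hat\rho_n^{-1/2}|f_k(\hat\rho_n,\hat\rho_n\hat\bu_n,\cdot)|\le c_k\big(\sqrt{\hat\rho_n}+\sqrt{\hat\rho_n}|\hat\bu_n|\big).
\]
The right side converges in $L^2$, and its limit vanishes on $\{\rho=0\}$. On $\{\rho>0\}$ we use the continuity of $f_k$. Vitali's theorem gives the convergence of the first component of $F_{n,k}$. The second component converges by the continuity and linear growth of $g_k$.
\end{proof}

\subsection{Convergence of the stochastic integrals}

We let the outcome vary again. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the limits of the processes \eqref{coords}. The time primitives of $\rho$, $\bu$ and $v$ are continuous and adapted. Their left derivatives give progressively measurable representatives of $\rho$, $\bu$ and $v$.

\begin{lemma}\label{stoch}
The $W_k$ are independent $(\mathcal F_t)$-Brownian motions, and
\[
N=\sum_k\int_0^\cdot\big(f_k(\rho,\rho\bu,\cdot),g_k(\eta,v,\cdot)\big)\,dW_k,\qquad M=\sum_k\int_0^\cdot(F_k,V)_\sH\,dW_k .
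\]
Moreover, $I_n\to\frac12\sum_k\int_0^\cdot\|F_k\|^2_\sH$ locally uniformly, almost surely.
\end{lemma}

\begin{proof}
Let $X_n$ be $M_n$ or $\langle N_n,e\rangle$, where $e=(e_1,e_2)$, and let $X$ be its limit. Put
\[
a_{n,k}=(F_{n,k},V_n)_\sH\qquad\text{or}\qquad a_{n,k}=\big(F_{n,k},(\sqrt{\hat\rho_n}\,e_1,e_2)\big)_\sH,
\]
respectively, and define $a_k$ in the same way from the limits. By \eqref{Fbound}, $|a_{n,k}|\le Cc_k\mathsf H_n(T)$ on $[0,T]$. Proposition \ref{strongu} and Lemma \ref{momentlemma} therefore give $a_n\to a$ in $L^2(\Omega\times(0,T);\ell^2)$.

Write $[t]$ for the last grid point not exceeding $t$. For $k,l\le n$, the step processes
\[
W_{n,k},\quad X_n,\quad W_{n,k}W_{n,l}-\one_{\{k=l\}}[t],\quad X_nW_{n,k}-\int_0^{[t]}a_{n,k},\quad X_n^2-\int_0^{[t]}\|a_n\|_{\ell^2}^2
\]
are martingales on $[0,n]$ for the filtration $\sigma(\xi^j:t_j\le t)$. The processes \eqref{coords}, without interpolation, are adapted to this filtration. Test the martingale identities with bounded continuous functions of finitely many past values of those processes. All moments are bounded, so the identities pass to the limit. The limits are continuous, and hence they remain martingales after augmentation.

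L\'evy's theorem now identifies the $W_k$. The quadratic variation of $X$ is $\int\|a\|_{\ell^2}^2$, and its covariation with $W_k$ is $\int a_k$. Thus $X-\sum_k\int a_k\,dW_k$ has zero quadratic variation and vanishes.

Finally, $I_n-\frac12\sum_k\int_0^{[\cdot]}\|F_{n,k}\|_\sH^2$ is a martingale whose second moment on $[0,T]$ is at most $C_T\delta_n\le C_Te^{-n}$. By Doob's inequality and the Borel--Cantelli lemma, it tends to zero locally uniformly, almost surely. The last claim follows from Proposition \ref{strongu} and \eqref{Fbound}.
\end{proof}

\subsection{Construction of test functions}

Call a pair \emph{strictly admissible on $[0,T]$} if it is admissible and, for times in $[0,T]$, $\bq=0$ near the bottom and $\bq=\psi\ez$ near the graph of $h$.

\medskip
\noindent\textbf{Step 1: strictly admissible pairs.} Fix an outcome. Let $(\bq,\psi)$ be smooth, compactly supported in $z$, and strictly admissible on $[0,T]$. No adaptedness is needed in this step. Since $h_n$ and $\hat h_n$ converge uniformly to $h$, this same pair may be used in \eqref{momn} for all large $n$.

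By Propositions \ref{strongrho} and \ref{strongu} and by \eqref{errors},
\[
\mm_n\to\rho\bu\ \text{ and }\ \mm_n\otimes\bu_n\to\rho\bu\otimes\bu\ \text{ in }L^1,\qquad\nu_n\to v\ \text{ in }L^2 .
\]
The viscous and elastic terms pass to the limit by weak convergence. The terms with $R_n$, $L^j$ and $\frac1n(v_n,\psi)_{H^3}$ tend to zero.

For the pressure, note that $\dv\bq$ vanishes near the bottom, and also near the graph, because $\dv(\psi\ez)=0$. For large $n$, the function $\rho_n^\gamma\dv\bq$ is therefore supported in a fixed compact subset of $\{0\le t\le T,\ 0<z<h\}$. It converges in $L^1$ by Proposition \ref{strongrho}, together with the $L^\infty L^1$ bound near $t=0$.

Finally, integration by parts in time gives
\begin{equation}\label{pathint}
\int_{(0,t]}\langle dN_n,(\bq,\psi)\rangle\longrightarrow\langle N(t),(\bq,\psi)(t)\rangle-\int_0^t\langle N,\partial_t(\bq,\psi)\rangle .
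\end{equation}
So \eqref{mom} holds for a.e.\ $t\le T$, with the right side of \eqref{pathint} in place of the stochastic integral. For an adapted smooth pair with compact support in $z$, these two expressions agree for all $t$ almost surely, by Lemma \ref{stoch} and It\^o's product rule.

\medskip
\noindent\textbf{Step 2: general pairs.} Let $(\bq,\psi)$ be an adapted test pair. Put $P_\ep(\boldsymbol a)=\chi(|\boldsymbol a|/\ep)\boldsymbol a$ and
\[
\bq_\ep=\chi(\ep|z|)\Big[\bq-\chi(|z|/\ep)\,P_\ep(\bq)-\big(1-\chi(|z|/\ep)\big)\,P_\ep(\bq-\psi\ez)\Big].
\]
This process is adapted. For any Lipschitz field $\bw$ we have
\[
|P_\ep(\bw)|\le2\ep,\qquad|\nabla_{t,x}P_\ep(\bw)|\le C|\nabla_{t,x}\bw|\,\one_{\{|\bw|\le2\ep\}},
\]
and $\nabla_{t,x}\bw=0$ a.e.\ on $\{\bw=0\}$. Hence, on bounded sets, $\bq_\ep\to\bq$ uniformly, and the first derivatives converge boundedly almost everywhere.

Suppose that, for a given outcome, $(\bq,\psi)$ is admissible on $[0,T]$. We claim that $(\bq_\ep,\psi)$ is strictly admissible for small $\ep$. Near the bottom we have $|z|<\ep$ and $|\bq|<\ep$, so $\bq_\ep=0$. Over the open neighborhood of the contact set given by (b), we have $\bq_\ep=0=\psi\ez$. On the complement of that neighborhood, $h$ lies between two positive constants. There, for small $\ep$, points near the graph satisfy $2\ep<z<1/\ep$ and $|\bq-\psi\ez|<\ep$, so $\bq_\ep=\psi\ez$. This proves the claim.

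Extend $(\bq_\ep,\psi)$ to $t<0$ by its value at $t=0$. Mollify both components in $(t,x)$ at scale $\ep'$, with a kernel that uses only past times. The resulting pair is smooth and adapted. For the outcome above it is strictly admissible once $\ep'$ is small, so it satisfies \eqref{mom} by Step 1.

Let $\ep'\to0$ and then $\ep\to0$. The fluid terms converge by dominated convergence, because $\rho\bu$, $\rho\bu\otimes\bu$, $\rho^\gamma$ and $\nabla\bu$ belong to $L^1(Q_T)$. The plate terms converge because the mollifications of $\psi$ converge in $H^1(0,T;L^2)\cap C([0,T];H^2)$. The test pairs converge locally uniformly for every outcome, so the stochastic integrals converge in probability, locally uniformly in time. Along suitable deterministic sequences of $\ep'$ and $\ep$ they converge almost surely. This proves Definition \ref{def}(4).

\medskip
\noindent\textbf{Conclusion of the proof of Theorem \ref{main}.} Properties (1)--(4) have been established. For (5), multiply \eqref{energyn} by a nonnegative test function of time and integrate. The right side converges by Lemma \ref{stoch}. On the left, the kinetic energy converges by Proposition \ref{strongu}, and the remaining terms are weakly lower semicontinuous. This gives \eqref{energy}.

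The process $\min_\Gamma h$ is continuous and adapted, so $\tau$ is a stopping time. For $t\le1$, Agmon's inequality gives
\[
\|h(t)-h_0\|_{L^\infty}^2\le C\|h(t)-h_0\|_{L^2}\|h(t)-h_0\|_{H^2}\le Ct\,\|v\|_{L^\infty(0,1;L^2)}\|h\|_{L^\infty(0,1;H^2)} .
\]
On $\{\tau\le t\}$ the right side is at least $(\min h_0)^2$. Markov's inequality and \eqref{moments} give $\bP(\tau\le t)\le C_pt^p$. \qed

\appendix
\section{Lipschitz truncation with prescribed boundary values}

The following is a version of the truncation in \cite{AF}.

\begin{lemma}\label{lip}
Let $h,v\in C^1(\Gamma)$ with $h\ge1/L$ and $\|h\|_{C^1}\le L$. Let $\bu\in H^1(\sO_h)^3$ have trace $0$ on the bottom and $v\ez$ on the graph, and put $A=\|\nabla\bu\|_{L^2}^2+\|v\|_{C^1}^2$. For every $K>0$ there is a Lipschitz field $\bU$ on $D$, equal to $0$ for $z\le0$ and to $v\ez$ for $z\ge h$, such that
\[
\|\bU\|_{W^{1,\infty}}\le C_L(K+\|v\|_{C^1}),\quad\|\nabla\bU\|_{L^2(\sO_h)}^2\le C_LA,\quad|\sO_h\cap\{\bU\ne\bu\}|\le C_LK^{-2}A .
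\]
\end{lemma}

\begin{proof}
The field $\bw(y,s)=\bu(y,sh(y))-sv(y)\ez$ lies in $H^1_0(\Gamma\times(0,1))$, and $\|\nabla\bw\|_{L^2}^2\le C_LA$. Extend it oddly in $s$ to $\Gamma\times(\R/2\mathbb Z)$. Let $E$ be the set of its Lebesgue points at which the maximal function $\mathcal M|\nabla\bw|$ is at most $K$. The set $E$ is symmetric in $s$, and the maximal inequality gives $|E^c|\le CK^{-2}\|\nabla\bw\|_{L^2}^2$. At Lebesgue points,
\[
|\bw(x)-\bw(x')|\le C|x-x'|\big(\mathcal M|\nabla\bw|(x)+\mathcal M|\nabla\bw|(x')\big),
\]
so $\bw$ is $CK$-Lipschitz on $E$.

Let $\bw_K$ be the odd part of a $CK$-Lipschitz extension of $\bw|_E$. It agrees with $\bw$ on $E$ and vanishes at $s=0$ and $s=1$. Moreover,
\[
\|\nabla\bw_K\|_{L^2}^2\le\|\nabla\bw\|_{L^2}^2+CK^2|E^c|\le C_LA .
\]
Set $\bU(y,z)=\bw_K(y,z/h(y))+(z/h(y))v(y)\ez$ in $\sO_h$, and extend it as stated.
\end{proof}

\section{Embeddings and compactness}

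Both lemmas below are standard; for the first, compare \cite{LR}. We include the proof to show that the constant does not depend on $\min h$.

\begin{lemma}\label{sob}
Let $h\in C^1(\Gamma)$ be positive with $\|h\|_{H^2}\le L$. Let $\bu\in H^1(\sO_h)^3$ have trace $0$ on the bottom and $v\ez$ on the graph. Then, for $1\le s<6$,
\[
\|\bu\|_{L^s(\sO_h)}+\|v\|_{H^{1/4}(\Gamma)}\le C_{L,s}\|\nabla\bu\|_{L^2(\sO_h)} .
\]
\end{lemma}

\begin{proof}
Choose $L'>\max h$ depending only on $L$. On $\Gamma\times(0,L')$ let $\bw(y,z)=\bu(y,h(y)-z)$, with $\bu$ extended by zero below the bottom. Since $\nabla h$ is bounded in every $L^a$ with $a<\infty$, H\"older's and Poincar\'e's inequalities give $\|\bw\|_{W^{1,p}}\le C_{L,p}\|\nabla\bu\|_{L^2}$ for all $p<2$. Take $p$ close to $2$. Then $W^{1,p}\subset L^s$ on this fixed slab, and the trace of $\bw$ at $z=0$, which is $v\ez$, is controlled in $W^{1-1/p,p}(\Gamma)\subset H^{1/4}(\Gamma)$.
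\end{proof}

\begin{lemma}\label{AL}
Let a Banach space $\mathcal Y$ be compactly embedded in a separable Hilbert space $\mathcal X$. Let $\phi_n$ be bounded in $L^2(\mathcal I;\mathcal Y)$ and converge weakly to $\phi$ in $L^2(\mathcal I;\mathcal X)$. If $\langle\phi_n,e\rangle$ is relatively compact in $L^2(\mathcal I)$ for all $e$ in a dense subset of $\mathcal X^*$, then $\phi_n\to\phi$ in $L^2(\mathcal I;\mathcal X)$.
\end{lemma}

\begin{proof}
By density, every finite rank projection of $\phi_n$ converges strongly. The projections onto the first vectors of an orthonormal basis converge to the identity uniformly on the unit ball of $\mathcal Y$.
\end{proof}

\end{document}
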